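# Sharp limits of random walk tests for shift register generators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Monte Carlo simulation inherits the correlations of the generator that drives it. A well known case is the family of generalized feedback shift register (GFSR) generators, which gave wrong results in precise simulations of the Ising model [1]. To locate the cause, Vattulainen [2] introduced the random walk test and the $n$-block test. His main finding was empirical: a generator with longest lag $p$ begins to fail when the block length $n$ passes $p$. Generators with four lags fail as well, but need far more samples. For those based on pentanomials, he assumed the reason to be the absence of nearby three-point correlations.

Two questions follow. How large is the error for given lags and a given $n$? And how long can a walk be before it ceases to resemble Brownian motion? Existing closed formulas stop soon after $n=p$, where the correlations begin to overlap.

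The purpose of this work is to answer both questions for walks of nearly $p^2$ steps. We prove the following.

* For **every** irreducible recurrence of degree $p$, the walk converges to Brownian motion if $n=o(p^2/\log^2p)$ and $n$ does not exceed the period. This range is sharp, including the logarithm.
* For $n\le p^2/\log^6p$, the bias of the $n$-block test is given by an explicit term with a uniform error bound.
* Among block lengths proportional to $p$, the best one for a primitive trinomial is $n=45p/4$, where about $17.3\,p$ blocks are needed. Generic pentanomials and decimated trinomials need of the order of $p^3$ blocks. For them, the assumption about three-point correlations is a theorem.

Chapter 2 describes the generators, the tests and earlier work. Chapter 3 develops the method, a uniform bound on the number of correlations of each order. The results for the tests are derived in Chapter 4 and discussed in Chapter 5.

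## 2. Generators and tests

In this Chapter we fix the model and review what is known about it. Logarithms are to base two. The letters $K$ and $c$ denote positive constants, which are absolute unless a dependence is indicated.

### 2.1 Generalized feedback shift register generators

A GFSR generator applies the recurrence $\sum_k f_kx_{i+k}=0 \pmod 2$ to each bit position of a word. We assume that $f(x)=\sum_kf_kx^k$ is irreducible over $\mathbb F_2$, of degree $p\ge2$. Two lags correspond to a trinomial and four lags to a pentanomial.

Let $\alpha\in\mathbb F=\mathbb F_{2^p}$ be a root of $f$. Its multiplicative order $\tau$ is the period. The solutions of the recurrence are $x_i=\ell(\alpha^i)$, with $\ell:\mathbb F\to\mathbb F_2$ linear. We take all seed bits independent and fair. Then $\ell$ is uniform, the sequence is stationary, and different bit positions are independent.

Put $s_i=(-1)^{x_i}$ and $\sigma(T)=\sum_{i\in T}\alpha^i$. Then

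$$
\mathbb E\prod_{i\in T}s_i=\begin{cases}1,&\sigma(T)=0,\\0,&\text{otherwise.}\end{cases}\tag{1}
$$

A *relation* is a nonempty set $T\subset\{0,\dots,n-1\}$ with $\sigma(T)=0$. Equivalently, it is a nonzero multiple of $f$ of degree less than $n$. It is *minimal* if it contains no other relation. Let $A_k$ count the relations with $k$ elements, and $M_k$ the minimal ones.

Throughout, we assume and write

$$
p<n\le\min(\tau,p^2),\qquad \lambda=\frac np,\qquad L=\lambda\log(2\lambda),\qquad \delta=\frac L{\sqrt n}.
$$

Every relation then has at least three elements, and its extreme elements differ by at least $p$. Every relation is also a disjoint union of minimal ones.

### 2.2 Random walk and $n$-block tests

One bit position drives the walk $W_m=s_0+\dots+s_{m-1}$. Two positions drive a walk on the plane with independent coordinates. The random walk test records the quadrant in which it ends.

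The $n$-block test uses the numbers $u_i=\sum_{j\ge1}2^{-j}x_i^{(j)}$, where $x^{(j)}$ is the sequence in position $j$. We first take infinitely many positions and treat finite words afterwards. The *bias* of the test is

$$
\Delta=\Pr(u_0+\dots+u_{n-1}\ge n/2)-\tfrac12 .
$$

If this event occurs in $Y$ out of $N$ blocks, the statistic $V=4(Y-N/2)^2/N$ is compared with $3.841$.

For independently seeded blocks, $Y$ is binomial. For large $N$ and small $\Delta$, the statistic $V$ then behaves as $(\xi+2\sqrt N\Delta)^2$ with $\xi$ standard normal. The test is powerless for $N\ll N_c$ and rejects with probability near one for $N\gg N_c$, where

$$
N_c=\frac{3.841}{4\Delta^2}.\tag{2}
$$

For consecutive blocks of a single run, stationarity still gives $\mathbb EV\ge4N\Delta^2$.

### 2.3 Brief review of previous work

Lindholm [3] expressed the moments of $W_n$ through the numbers $A_k$, and Jordan and Wood [4] did the same for its distribution. Matsumoto and Nishimura [5] turned this into a theoretical test by means of the MacWilliams identity, at a cost exponential in $n-p$.

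The closest work is that of Bauke and Mertens [6]. For lags $p$ and $q$, they found the bias of a one-bit walk in closed form when $n\le\min(p+q,2p-q)$, so that the relations are disjoint. They also treated four lags in the disjoint regime, and noted that their analysis carries over to the $n$-block test. Once the relations form a connected hypergraph, they knew no general method needing fewer than about $2^p$ operations.

Ziff [7] found by computer search, for $p$ up to about 50, that three-point correlations of four-lag generators are widely spread. Trinomial multiples of degree at most $2p$ were studied by Munemasa [8] for trinomials and by Dewar *et al.* [9] for pentanomials.

The leading term of our bias formula is what Lindholm's moments suggest when inserted into an Edgeworth series. The difficulty is to control all the other relations. To our knowledge, neither such control for all irreducible $f$ nor a sharp range for the Brownian limit has been available.

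## 3. Correlations in shift register sequences

We first bound the number of minimal relations for arbitrary $f$, and deduce estimates for the characteristic function of the walk. We then determine the relations with fewest elements when $f$ is sparse.

### 3.1 Number of minimal relations

A *representation* of $\beta\in\mathbb F\setminus\{0\}$ is a set $T\subset\{0,\dots,n-1\}$ such that $\sigma(T)=\beta$ and the elements $\alpha^i$, $i\in T$, are linearly independent. Let $R_r$ be the largest number of $r$-element representations of any one $\beta$. Thus $R_1=1$, and $R_r=0$ for $r>p$.

**Theorem 1.** *For all $r\ge1$ and $k\ge3$,*

$$
R_r\le\big(KL\min(r,\log p)\big)^{r-1},\qquad M_k\le(n-p)\big(KL\min(k,\log p)\big)^{k-2}.
$$

The idea is that too many representations of $\beta$ would let a small random set carry information about all of $\beta,\beta\alpha,\dots,\beta\alpha^{p-1}$, which form a basis of $\mathbb F$. Arguments of this type come from lower bounds for locally decodable codes [10, 11]. The second moment calculation for a planted set follows the one in [12].

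**Proof.** The least element $i$ of a minimal relation satisfies $i<n-p$, and the other elements form a representation of $\alpha^i$. Hence $M_k\le(n-p)R_{k-1}$, and it suffices to bound $R_r$.

Let $\mathcal F$ be the family of $r$-element representations of $\beta$. If $J$ is a proper subset of $T\in\mathcal F$, then $T\setminus J$ represents the nonzero element $\beta+\sigma(J)$. Therefore

$$
\#\{T\in\mathcal F:J\subset T\}\le R_{r-|J|},\qquad 0<|J|<r.\tag{3}
$$

Let $X$ contain each element of $I=\{0,\dots,n+p-2\}$ independently with probability $\rho$, to be chosen below. For $0\le j<p$, the shifted sets $T+j$ lie in $I$ and have sum $\beta\alpha^j$.

*Small $r$.* We show by induction that $R_r\le(300rL)^{r-1}$. Let $r\ge2$ and $\kappa=300rL$, and suppose that $|\mathcal F|>\kappa^{r-1}$. Choose $T\in\mathcal F$ uniformly and independently of $X$. By (3) and the induction hypothesis,

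$$
\Pr(J\subset T)\le\kappa^{-|J|}\qquad\text{whenever }|J|<r.
$$

Fix $j$, and split $T+j$ into its least element $U_1$ and the rest $U_2$. Both parts have fewer than $r$ elements. So each $U\in\{U_1,U_2\}$ satisfies $\Pr(J\subset U)\le\kappa^{-|J|}$ for **all** $J$.

Take $\rho=8r/\kappa=2/(75L)$. The law of the symmetric difference $X\triangle U$ has density $D=\mathbb E_U\prod_{i\in U}h_i$ with respect to that of $X$. Here $h_i=(1-\rho)/\rho$ if $i\in X$, and $h_i=\rho/(1-\rho)$ otherwise. The $h_i$ are independent, with $\mathbb Eh_i=1$ and $\mathbb Eh_i^2\le1+1/\rho$. With an independent copy $U'$ of $U$,

$$
\mathbb ED^2\le\mathbb E(1+1/\rho)^{|U\cap U'|}
=\mathbb E\sum_{J\subset U}\rho^{-|J|}\Pr(J\subset U')
\le\Big(1+\frac1{\rho\kappa}\Big)^r\le e^{1/8}.
$$

The total variation distance between $X\triangle U$ and $X$ is thus at most $\frac12(e^{1/8}-1)^{1/2}<\frac14$.

Put $\gamma=\sigma(X)$. Both $\gamma+\sigma(U_1)$ and $\gamma+\sigma(U_2)$ are within distance $\frac14$ of $\gamma$ in law, and they differ by the constant $\beta\alpha^j$. The law $\mu$ of $\gamma$ is therefore within distance $\frac12$ of its translate by $\beta\alpha^j$:

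$$
\sum_{y\in\mathbb F}\min\{\mu(y),\mu(y+\beta\alpha^j)\}\ge\tfrac12,\qquad 0\le j<p.\tag{4}
$$

Let $\gamma_0,\dots,\gamma_{p-1}$ be the coordinates of $\gamma$ in the basis $(\beta\alpha^j)$. The binary entropy of $a$ is at least $2\min(a,1-a)$. Hence the conditional entropy of $\gamma_j$, given all other coordinates, is at least the left side of (4). The chain rule gives $H(\gamma)\ge p/2$.

On the other hand, $|I|<2n$ and $e/\rho\le51(2\lambda)^2$, so

$$
H(\gamma)\le H(X)\le2n\rho\log\frac e\rho\le\frac{4p}{75\log(2\lambda)}\cdot8\log(2\lambda)<\frac p2 .
$$

This contradiction completes the induction.

*Large $r$.* We use the spread lemma, which originates with Alweiss, Lovett, Wu and Zhang and was sharpened by Rao and Tao. In the form of [13, Theorem 3], it provides an absolute constant $B\ge1$ with the following property.

> Let $r\ge2$, $0<\rho\le\frac12$ and $\kappa\ge B\rho^{-1}\log(2r)$. Suppose that a family of $r$-element sets has at least $\kappa^r$ members, and that each nonempty $J$ lies in at most $\kappa^{r-|J|}$ of them. Then a random set of density $\rho$ contains a member with probability greater than $\frac12$.

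Take $\rho=1/(4\lambda)$ and $\kappa=4B\lambda\log(2p)$. We claim that $R_r\le\kappa^r$ for $r\le p$. At the first $r$ where this fails, (3) shows that the lemma applies to some $\mathcal F$ and to all its shifts. Each $\beta\alpha^j$, $0\le j<p$, then lies in the span of $\{\alpha^i:i\in X\}$ with probability greater than $\frac12$. The expected dimension of this span exceeds $p/2$, whereas $\mathbb E|X|<2n\rho=p/2$. This proves the claim.

Finally, if $r>\log p$, then $r\ge2$ and $\kappa\le8Bp^2\le(128B)^{r-1}$. Hence $R_r\le(128B\kappa)^{r-1}\le(KL\log p)^{r-1}$. ∎

### 3.2 Characteristic function of the walk

Let $\varphi(\theta)=\mathbb Ee^{\mathrm i\theta W_n}$ and $G_k(z)=\sum_{m\ge k}M_mz^m$. Expanding $\prod_i(\cos\theta+\mathrm is_i\sin\theta)$ and using (1) gives

$$
\varphi(\theta)=\cos^n\theta\,\Big(1+\sum_kA_k(\mathrm i\tan\theta)^k\Big).\tag{5}
$$

**Lemma 2.** *There is $c\in(0,1)$ such that the following hold with $z_0=c/(L\log p)$. For $0\le z\le z_0$ and $k\ge3$,*

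$$
G_k(z)\le K_k(n-p)L^{k-2}z^k.\tag{6}
$$

*For $0\le\theta\le z_0/2$,*

$$
G_3(\tan\theta)\le\frac{n\theta^2}4,\qquad|\varphi(\theta)|\le e^{-n\theta^2/4},\qquad|\varphi(\theta)-\cos^n\theta|\le KnL\theta^3e^{-n\theta^2/4}.\tag{7}
$$

**Proof.** Choose $c$ so that $KLz_0\log p\le\frac12$, with $K$ from Theorem 1. For $m\ge k$,

$$
M_mz^m\le(n-p)z^2(KLmz)^{k-2}\,2^{-(m-k)},
$$

and summation gives (6). Since $\tan\theta\le2\theta$, we have $G_3(\tan\theta)\le8K_3nL\theta^3$. This is at most $n\theta^2/4$ after decreasing $c$.

Decomposition into minimal relations gives $1+\sum_kA_kz^k\le e^{G_3(z)}$. The other two bounds now follow from (5), $\cos\theta\le e^{-\theta^2/2}$ and $e^G-1\le Ge^G$. ∎

From now on we write

$$
t_0=\frac{z_0\sqrt n}2=\frac c{2\delta\log p}.
$$

### 3.3 Relations of sparse polynomials

Call integers $a_1,\dots,a_{w-1}$ *$H$-independent* if $\sum m_ja_j\ne0$ for every nonzero integer vector with $\max|m_j|\le H$.

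**Theorem 3.** *For each odd $w\ge3$ and each $\Lambda>1$ there is an $H$ with the following property. Let $f=1+x^{a_1}+\dots+x^{a_{w-1}}$ be irreducible of degree $p$, with $H$-independent exponents. Then every nonzero multiple of $f$ with degree less than $\Lambda p$ and at most $w$ terms has the form $x^if^{2^j}$. In particular $\tau\ge\Lambda p$, and for $n\le\Lambda p$,*

$$
A_k=0\quad(k<w),\qquad A_w=\sum_{j\ge0}(n-2^jp)_+ .
$$

In characteristic zero, stronger statements of this kind follow from the proof of a conjecture of Schinzel by Bombieri and Zannier [14]. Here a dimension count is enough.

**Proof.** Suppose that no $H$ works. For each $\nu$ we obtain $f_\nu$ with $\nu$-independent exponents, and an exceptional multiple $g_\nu=1+x^{b_1}+\dots+x^{b_{v-1}}$ with $v\le w$.

Pass to a subsequence along which $v$ is fixed, and along which each integer linear form in $(a,b)$ is either eventually zero or eventually nonzero. The quotient of $\mathbb Z^{w+v-2}$ by the forms of the first kind is a torsion-free group $\Gamma\cong\mathbb Z^d$. For large $\nu$, evaluation defines a homomorphism $\pi_\nu:\Gamma\to\mathbb Z$. It is eventually injective on each finite set, and it is $O(p_\nu)$ on a fixed basis.

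Let $\mathbf a_j,\mathbf b_j\in\Gamma$ be the classes of the coordinate forms. The $\mathbf a_j$ are linearly independent, so $d\ge w-1\ge2$. The Laurent polynomials

$$
P=1+\sum_j y^{\mathbf a_j},\qquad Q=1+\sum_j y^{\mathbf b_j}
$$

in $d$ variables are mapped to $f_\nu$ and $g_\nu$ by $\pi_\nu$.

*$P$ and $Q$ have a common factor.* Suppose not. After multiplication by monomials they are coprime polynomials, of degrees $d_1$ and $d_2$. Put $D(m)=\binom{m+d}d$. The combinations $P'P+Q'Q$ with $\deg P'\le m-d_1$ and $\deg Q'\le m-d_2$ form a space of dimension

$$
D(m-d_1)+D(m-d_2)-D(m-d_1-d_2).
$$

Its codimension among polynomials of degree at most $m$ is $O(m^{d-2})$.

The $D(m)$ monomials of degree at most $m$ are sent by $\pi_\nu$ to exponents of size $O(mp_\nu)$. So at least a constant times $m^{d-1}$ of them land among some $p_\nu$ consecutive integers. The constants here do not depend on $m$ or $\nu$.

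Fix $m$ large, and then $\nu$ so large that $\pi_\nu$ is injective on these monomials. Some nonzero $P'P+Q'Q$ is supported on the selected ones. Its image is a power of $x$ times a nonzero polynomial of degree less than $p_\nu$, and it vanishes at a root of $f_\nu$. This is impossible.

*The common factor determines $Q$.* The Newton polytope of a product is the Minkowski sum of those of its factors. A summand of a simplex is a point or a positive homothetic copy of that simplex [15, Chapter 15].

The polytope of $P$ is a simplex of dimension $w-1$, so the same holds for the common factor. The polytope of $Q$ therefore has dimension at least $w-1$. Hence $v=w$, and this polytope is also a simplex, homothetic to that of $P$. In both simplices the origin is the unique vertex minimizing $\pi_\nu$. After relabelling, $\mathbf b_j=(m_1/m_2)\mathbf a_j$ with coprime positive integers $m_1,m_2$.

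The vectors $\mathbf a_j/m_2$ then form a basis of $\Gamma$, in which $P=1+\sum y_j^{m_2}$ and $Q=1+\sum y_j^{m_1}$. For odd $m$, the polynomial $1+\sum y_j^m$ is irreducible, because its projective hypersurface is smooth and $d\ge2$. Doubling $m$ squares it. So $m_1$ and $m_2$ have the same odd part, and $m_1/m_2$ is an integer power of two. It is at least one because $\deg g_\nu\ge p_\nu$. Thus $g_\nu=f_\nu^{2^j}$, a contradiction. ∎

## 4. Results

We now apply these estimates, first to the random walk and then to the $n$-block test. The last two Sections concern the generators studied in [2].

### 4.1 Random walk test

Let $\Phi$ denote the standard normal distribution function.

**Theorem 4.**

*(a) For every irreducible $f$,*

$$
\sup_x\big|\Pr(W_n\le x\sqrt n)-\Phi(x)\big|\le K\delta\log p .
$$

*(b) Along any sequence of irreducible polynomials with $p\to\infty$ and $n=o(p^2/\log^2p)$, the process $(W_{\lfloor nt\rfloor}/\sqrt n)_{0\le t\le1}$ converges in law to standard Brownian motion.*

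*(c) For every $\varepsilon>0$ there is a sequence with $p\to\infty$, $n\le\tau$ and $n\le\varepsilon p^2/\log^2p$ along which $W_n/\sqrt n$ has a non-Gaussian limit.*

**Proof.** (a) By (7), for $0\le t\le t_0$,

$$
|\varphi(t/\sqrt n)-e^{-t^2/2}|\le K(\delta t^3+t^4/n)e^{-t^2/4}.
$$

Esseen's smoothing inequality [16] bounds the distance by $K(\delta+1/t_0)$.

(b) The hypothesis gives $\delta\to0$. By Theorem 1, $M_kn^{-k/2}\le(Kk\delta)^{k-2}\to0$ for each fixed $k$. Decomposing into minimal relations, we get $A_kn^{-k/2}\to0$.

Consider $n^{-1/2}\sum b_is_i$ with $|b_i|\le1$, and expand its $m$th moment. At most $m!\,n^{(m-k)/2}$ index tuples have a given $k$-element set as their set of indices of odd multiplicity. By (1), the moment differs from that for independent signs by at most $m!\sum_{k\le m}A_kn^{-k/2}$, which tends to zero. The method of moments gives convergence of the finite-dimensional distributions.

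For tightness, apply Theorem 1 to a window of length $m$, with $p<m\le n$. The quantity $\delta$ increases with the window length, so the window contains at most $Km^2\delta^2$ four-element relations. Shorter windows contain none. Hence $\mathbb E(W_{i+m}-W_i)^4\le Km^2$, and the usual moment criterion [17] applies.

(c) Let $s$ be even, $m=2^s-1$, and $g$ primitive of degree $s$. Fix $j\ge0$ and put $d=3^jm$. Every prime factor of the odd number $d$ divides $m$. By [18, Theorem 3.35], $f(x)=g(x^d)$ is irreducible of degree $p=sd$ and order $md$.

Take $n=md$. The block consists of $d$ independent interleaved sequences with polynomial $g$, each run for one full period. Each contributes $m$ if its seed is zero, and $-1$ otherwise. Thus

$$
W_n=-d+2^s\,\mathrm{Bin}(d,2^{-s}).
$$

As $s\to\infty$, $W_n/\sqrt n$ tends to a standardized Poisson variable with parameter $3^j$, while $n\log^2p/p^2\to3^{-j}$. Now choose $j$ large. ∎

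The same example shows that Theorem 1 is sharp for each fixed $r$, up to a constant. For $j=0$ we have $L\sim m$, and the block contains all nonzero elements of the subfield $\mathbb F_{2^s}$. These give $R_r\ge(1-o(1))m^{r-1}/r!$.

Part (b) immediately gives planar Brownian motion for the two-dimensional walk. It also applies to any single output bit of an $\mathbb F_2$-linear generator with irreducible characteristic polynomial, such as the Mersenne Twister.

### 4.2 $n$-block test

For odd $w\ge3$ put

$$
c_w=\frac{(w-2)!!\;3^{w/2}}{(2^w-1)\sqrt{2\pi}},\qquad\text{so that}\quad c_3\approx0.2961,\quad c_5\approx0.6018 .
$$

**Theorem 5.** *Let $w\ge3$ be odd, and let $p<n\le\min(\tau,p^2/\log^6p)$. Suppose that there is no relation of odd size less than $w$, which is automatic for $w=3$. Then*

$$
\Delta=(-1)^{(w+1)/2}\,\frac{c_w}{n^{w/2}}\Big(A_w+O_w\Big(\frac{n-p}n\,L^w\Big)\Big).\tag{8}
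$$

*For words of $b$ bits, a further error $O(\sqrt n\,2^{-b})$ is added to $\Delta$.*

**Proof.** Constants may depend on $w$. Let $W^{(j)}$ be the value of $W_n$ in bit position $j$. Put $a_j=\sqrt3\,2^{-j}$, so that $\sum a_j^2=1$. Then

$$
Z=\sqrt{\frac{12}n}\sum_{i<n}\big(u_i-\tfrac12\big)=-\frac1{\sqrt n}\sum_{j\ge1}a_jW^{(j)} .
$$

Its characteristic function is $\psi(t)=\prod_j\varphi(-\theta_j)$, where $\theta_j=a_jt/\sqrt n$.

In the present range $\delta\le2/\log^2p$, so $t_0\ge\frac c4\log p$. Consequently $\varepsilon_0=e^{-t_0^2/16}$ is $O(n^{-m})$ for every fixed $m$.

*Decay of $\psi$.* For $0\le t\le t_0$, (7) gives $|\psi(t)|\le e^{-t^2/4}$. For $t>t_0$, some $\theta_j$ lies in $(z_0/4,z_0/2]$, and that factor alone gives $|\psi(t)|\le\varepsilon_0$. Esseen's concentration inequality [16] now yields, for all $h>0$,

$$
\Pr(|Z|\le h)\le Kh\int_{-1/h}^{1/h}|\psi(t)|\,dt\le K(h+\varepsilon_0).\tag{9}
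$$

*Expansion for $0\le t\le t_0$.* Write $z_j=\tan\theta_j$, $g_k=\sum_jG_k(z_j)$ and $\zeta=(n-p)/n$. By Lemma 2,

$$
g_k\le K_k\zeta\delta^{k-2}t^k,\qquad g_3\le t^2/4.\tag{10}
$$

By (5), $\psi(t)$ equals $C(t)=\prod_j\cos^n\theta_j$ times an absolutely convergent sum. Each term of the sum chooses a relation or the empty set $T_j$ in each position, and has the value $\prod_j(-\mathrm iz_j)^{|T_j|}$. Only terms of odd total size contribute to $\operatorname{Im}\psi$.

Fix a decomposition of every relation into minimal ones, which we call pieces. A term is determined by its pieces and their positions. Every odd piece has size at least $w$, so $A_w=M_w$. The terms of odd total size are of three kinds:

1. A single piece of size $w$. These terms sum to $A_w\sum_j(-\mathrm iz_j)^w$.
2. Terms with a piece of size at least $w+2$. Their absolute values sum to at most $g_{w+2}e^{g_3}$.
3. All others. They have a piece of size $w$, together with either an even piece or two more odd pieces. Their absolute values sum to at most $g_w(g_4+g_3^2)e^{g_3}$.

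We also have

$$
C(t)=e^{-t^2/2}\big(1+O(t^4/n)\big),\qquad 0<C(t)\le e^{-t^2/2},
$$

$$
\sum_jz_j^w=\frac{3^{w/2}}{2^w-1}\,\frac{t^w}{n^{w/2}}\big(1+O(t^2/n)\big).
$$

Using (10), $A_wn^{-w/2}\le K\zeta\delta^{w-2}$ and $1/n\le\delta^2$, we obtain

$$
\operatorname{Im}\psi(t)=(-1)^{(w+1)/2}\frac{3^{w/2}A_w}{(2^w-1)n^{w/2}}\,t^we^{-t^2/2}+O\big(\zeta\delta^wt^w(1+t)^6e^{-t^2/4}\big).\tag{11}
$$

*Inversion.* Let $\eta=n^{-w}$, and let $\xi$ be standard normal and independent of $Z$. By (9), replacing $Z$ with $Z+\eta\xi$ changes $\Pr(Z\ge0)$ by $O(\eta+\varepsilon_0)$. Fourier inversion gives

$$
\Pr(Z+\eta\xi\ge0)-\frac12=\frac1\pi\int_0^\infty\operatorname{Im}\psi(t)\,e^{-\eta^2t^2/2}\,\frac{dt}t .
$$

The part $t>t_0$ is $O(\varepsilon_0\log n)$. On $t\le t_0$, dropping the factor $e^{-\eta^2t^2/2}$ costs $O(\eta^2)$.

Insert (11), and extend the integral of its main term to infinity at a cost $O(\varepsilon_0)$. Since

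$$
\int_0^\infty t^{w-1}e^{-t^2/2}\,dt=(w-2)!!\sqrt{\pi/2},
$$

this gives the main term of (8). The error is $O(\zeta\delta^w)$. It absorbs all the other errors, because $\zeta\delta^w\ge n^{-w/2-1}$.

Truncating the words to $b$ bits changes $Z$ by at most $\sqrt{12n}\,2^{-b}$. The last assertion therefore follows from (9). ∎

Two consequences are worth stating. First, $A_3$ can be found by comparing the elements $1+\alpha^i$ with a table of the $\alpha^j$. The leading bias is thus computable in polynomial time, however much the relations overlap.

Second, Theorems 1 and 5 give $|\Delta|\le K\delta$ for every irreducible $f$. In this range, the test therefore consumes at least

$$
nN_c\ge \frac{c\,p^2}{\log^2(2\lambda)}\tag{12}
$$

random numbers before it detects any generator of degree $p$.

### 4.3 Generators with two and four lags

Define

$$
h_w(\lambda)=\lambda^{-w/2}\sum_{j\ge0}(\lambda-2^j)_+ .
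$$

**Corollary 6.** *Fix $\Lambda>1$. For sufficiently large $p$, uniformly in $p<n\le\Lambda p$, the following hold.*

*(a) For every primitive trinomial,*

$$
\Delta=c_3h_3(\lambda)\,p^{-1/2}\big(1+O_\Lambda(1/p)\big).
$$

*(b) For every irreducible pentanomial whose exponents are $H$-independent, with $H$ from Theorem 3, there is no three-point relation, and*

$$
\Delta=-c_5h_5(\lambda)\,p^{-3/2}\big(1+O_\Lambda(1/p)\big).
$$

*(c) For every pentanomial of degree $p$ obtained by 3-, 5- or 7-decimation of a primitive trinomial of degree $p$, there is no three-point relation. Moreover, $-\Delta$ lies between two positive constants, depending on $\Lambda$, times $(n-p)p^{-5/2}$.*

**Proof.** If $f$ has $w$ terms, its shifts give $A_w\ge n-p$. Once smaller odd relations are excluded, the relative error in (8) is therefore $O_\Lambda(1/p)$. Part (b) now follows from Theorem 3.

For (a), let $f=1+x^q+x^p$ and $d=\gcd(p,q)$. Then $\alpha^d$ has degree at most $p/d$, so $\tau\le d(2^{p/d}-1)$. Primitivity forces $d=1$. Hence $q$ and $p$ are $(p-1)$-independent, and Theorem 3 applies.

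For (c), let $f_0=1+x^q+x^p$ have the root $\alpha_0$, and let $\alpha=\alpha_0^k$ with $k\in\{3,5,7\}$. The period is at least $(2^p-1)/k$. A three-point relation for $\alpha$ gives a multiple $1+x^{ka}+x^{kb}$ of $f_0$ of degree less than $7\Lambda p$. By Theorem 3, this multiple equals $f_0^{2^j}$. Then $k$ divides both $p$ and $q$, which is impossible. Finally, $n-p\le A_5\le K_\Lambda(n-p)$ by Theorem 1. ∎

The independence condition in (b) excludes only $O_\Lambda(p^2)$ of the roughly $p^3/6$ choices of inner lags. Some decimated generators have short four-point relations [7]. These do not affect the leading term of (8).

On $[2^{k-1},2^k]$, the sum in $h_w$ equals $k\lambda-2^k+1$. The only possible stationary point of $h_w$ there is

$$
\lambda=\frac{w(2^k-1)}{(w-2)k}.
$$

It lies in the interval only for $k=3,4,5$ when $w=3$, and only for $k=1,2$ when $w=5$. At the endpoints the slope jumps upwards, so they are not maxima. Comparing the stationary values and using (2) gives Table 1.

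| Generator | Best block length | Bias there | $N_c$ |
|---|---|---|---|
| primitive trinomial | $45p/4$ | $+0.2354\,p^{-1/2}$ | $17.3\,p$ |
| pentanomial as in (b) | $5p/2$ | $-0.1218\,p^{-3/2}$ | $64.7\,p^3$ |

*Table 1. Leading asymptotics of the best $n$-block test among $n\le\Lambda p$, for fixed $\Lambda\ge12$.*

Trinomials thus attain the order $p^2$ in (12). For these block lengths, no irreducible generator is easier to detect, apart from a constant factor.

### 4.4 Comparison with earlier measurements

Just above the onset, the relations of a trinomial are disjoint and $A_3=n-p$. The leading term of (8) then predicts failure from the first $n$ satisfying

$$
n-p\ge3.309\,\frac{n^{3/2}}{\sqrt N}.
$$

Table 2 compares this with the onsets reported in [2]. It has no fitted parameter. It is only a consistency check, since our error bounds do not certify the formula at these values of $p$.

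| Generator | $N$ | Formula | Reported in [2] |
|---|---|---|---|
| R31 | $10^6$ | 32 | $32\pm1$ |
| R250 | $10^6$ | 265 | $267\pm5$ |
| R521 | $10^6$ | 566 | $555\pm5$ |
| R250 | $10^8$ | 252 | $251\pm1$ |
| R521 | $10^8$ | 525 | $525\pm1$ |
| R250 | $10^9$ | 251 | $251\pm1$ |

*Table 2. Block length at which failure begins.*

## 5. Summary and discussion

We have bounded the number of minimal relations of each size, uniformly over all irreducible binary recurrences. The bound extends the theory of the random walk and $n$-block tests from the neighbourhood of $n=p$ to nearly $p^2$ steps. It gives the sharp range $n=o(p^2/\log^2p)$ for the Brownian limit, and the sign and size of the $n$-block bias. The benefit of four lags observed in [2] becomes a factor of order $p^2$ in the number of samples.

Several limits of these results should be noted.

* The examples showing sharpness are irreducible but not primitive. For primitive polynomials the Brownian range may be longer.
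* For a one-bit walk we bound the error but do not obtain its leading term. The proof of (8) uses the lower bits of the words to suppress lattice effects.
* Equation (2) describes independently seeded blocks. For a single run we determine the bias, but not the variance of the count.
* The constants in the error terms, and the number $H$ in Theorem 3, have not been made explicit.

Finally, the lower bound (12) concerns the $n$-block test. Tests of linear complexity expose these generators much sooner, but they do not measure the error that a simulation makes in a block average.
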